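\documentclass[12pt, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}
\usepackage[scale=0.8]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\abs}[1]{| #1 |}
\newcommand{\Real}{\mathbb R}
\newcommand{\Int}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kzero}{\mathrm{K}_0}
\newcommand{\Kone}{\mathrm{K}_1}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{A short proof of the classification of Villadsen algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Elliott--Li--Niu classification of Villadsen algebras by the $\Kzero$-group and the radius of comparison is deduced from one principle: under suitable hypotheses, changing a summable proportion of the diagonal entries of the connecting maps does not change the inductive limit.
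\end{abstract}

\maketitle

\section{Introduction}

The algebras introduced by Villadsen in \cite{Vill} are simple inductive limits of matrix algebras over growing powers of a seed space. Their connecting maps are made of coordinate projections and a few point evaluations. K-theory and traces are not enough to separate such algebras from $\mathcal Z$-stable ones (\cite{Toms-Ann}). Elliott, Li, and Niu discovered that, for a suitable fixed seed, they can nevertheless be classified with the help of one more number, the radius of comparison $\rc$ of \cite{Toms-rc}. This note gives a short common proof of the two theorems of their paper \cite{ELN}. The terminology is recalled in Sections \ref{sec-def} and \ref{sec-rc}.

\begin{thm}[Theorem 6.1 of \cite{ELN}]\label{main-1}
Let $A$ and $B$ be Villadsen algebras with the same connected, finite-dimensional, solid seed space, and the same numbers and multiplicities of coordinate projections. Write $\rho$ for the state on $\Kzero$ induced by the traces. Then $A\cong B$ if and only if
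$$\rho(\Kzero(A))=\rho(\Kzero(B))\quad\text{and}\quad \rc(A)=\rc(B).$$
\end{thm}

When the seed has the K-theory of a point, all the parameters may vary.

\begin{thm}[Corollary 7.9 of \cite{ELN}]\label{main-2}
Let $X$ be K-contractible, finite-dimensional, and solid, and let $A$ and $B$ be Villadsen algebras with seed spaces $X^p$ and $X^q$, where $p,q\geq 1$. If $\rc(A)\neq 0$, then $A\cong B$ if and only if
$$\Kzero(A)\cong\Kzero(B)\ \text{as order-unit groups}\quad\text{and}\quad \rc(A)=\rc(B).$$
If $\rc(A)=0$, the same is true once the trace simplex is added to the invariant.
\end{thm}

In \cite{ELN}, each theorem has its own intertwining, which commutes approximately on traces (Lemmas 4.8 and 7.4 there). The passage from traces to norms uses two uniqueness theorems. One comes from the marriage lemma (Theorem 5.1 there). The other is obtained from the stable uniqueness theorem of \cite{DE} by a sequence algebra argument and a division lemma (Theorem 7.5 there). Cancellation of projections then deals with $p\neq q$. Elliott and Niu \cite{EN} have since extended the classification to algebras modelled on Bratteli diagrams, for which the radius of comparison no longer suffices (\cite{HP}).

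We count diagonal entries instead of estimating traces. The argument has three steps.
\begin{enumerate}
\item In the presence of a fixed finite list of point evaluations, a \emph{single} diagonal entry can be exchanged for another (Lemma \ref{exchange}).
\item Exchanges made in orthogonal corners do not accumulate errors. So a summable proportion of the entries of an inductive system can be changed (Theorem \ref{perturb}).
\item The building blocks of $A$ and $B$ can be interlaced into a third system. Its odd terms are such a perturbation of $A$, and its even terms are such a perturbation of $B$ (Theorem \ref{interlace}).
\end{enumerate}
The third system is built without reference to finite sets or tolerances in the algebras, and it is compared with $A$ and with $B$ separately. This is what removes the bookkeeping. No uniqueness theorem is quoted, and $p\neq q$ needs no extra argument. The case $\rc=0$ belongs to the $\mathcal Z$-stable theory and is referred to it, as in \cite{ELN}.

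Several ingredients have earlier sources, although we prove them here. The K-contractible case of Lemma \ref{exchange} is an instance of a theorem of Dadarlat \cite{Dad}, and its proof is a commutative version of arguments in \cite{DE} and \cite{Lin}. The formula for the radius of comparison is in Theorem 3.4 of \cite{ELN}, and rests on the Chern class method of \cite{Vill} and \cite{Toms-Ann}. The maps of the third system have the same shape as the intertwining maps of \cite{ELN}, and the renumbering of coordinates also appears in Section 2 of \cite{EN}. The contribution of this note is the perturbation theorem and the reduction of the classification to it.

\section{Diagonal maps and Villadsen algebras}\label{sec-def}

All spaces are compact and metrizable. A list of continuous maps $\lambda_1,\dots,\lambda_t\colon Z\to Y$ defines a \emph{diagonal map}
$$[\lambda_1,\dots,\lambda_t]\colon \Mat_m(\Cont(Y))\to\Mat_{mt}(\Cont(Z)),\qquad f\mapsto\diag\{f\circ\lambda_1,\dots,f\circ\lambda_t\}.$$
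We call the $\lambda_l$ its \emph{entries}, and identify constant entries with points of $Y$. Reordering the entries amounts to conjugating by a permutation matrix, which has no effect on inductive limits. The entries of a composite of diagonal maps are the composites of entries, one from each factor. Such a composite is constant as soon as one of its factors is.

A \emph{diagonal system} $(A_i,\phi_i)$ consists of algebras $A_i=\Mat_{m_i}(\Cont(Y_i))$ and diagonal maps $\phi_i\colon A_i\to A_{i+1}$. Put $\phi_{i,j}=\phi_{j-1}\cdots\phi_i$. A constant entry of $\phi_{i,j}$ is also an entry of $\phi_{i,l}$ for every $l>j$. The system \emph{has dense point evaluations} if, for each $i$, the constant entries of the maps $\phi_{i,j}$, $j>i$, are dense in $Y_i$. This property passes to subsequences. It makes the limit simple, since a non-zero element of $A_i$ has a nowhere vanishing image in some $A_j$.

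\begin{defn}[\cite{Vill}, \cite{ELN}]
Let $X$ be connected. A \emph{Villadsen algebra} with seed space $X^p$ is the limit $A$ of a diagonal system with dense point evaluations of the following form. The spaces are $Y_1=X^p$ and $Y_{i+1}=Y_i^{c_i}$. The entries of $\phi_i$ are $k_i\geq1$ points of $Y_i$, together with the $c_i$ projections of $Y_{i+1}$ onto its factors, taken with multiplicities $s_{i,1},\dots,s_{i,c_i}\geq1$. Finally, with $n_i=s_{i,1}+\cdots+s_{i,c_i}$,
\begin{equation}\label{few}
\prod_{i=1}^\infty\frac{n_i}{n_i+k_i}>0,\qquad\text{or equivalently,}\qquad\sum_{i=1}^\infty\frac{k_i}{n_i+k_i}<\infty.
\end{equation}
\end{defn}

Thus $Y_i=X^{d_i}$ with $d_i=pc_1\cdots c_{i-1}$, and $m_{i+1}=(n_i+k_i)m_i$. The entries of $\phi_{i,j}$ are constants and projections of $Y_j=Y_i^{d_j/d_i}$ onto its factors, and every such projection occurs at least once. Since $c_i<n_i+k_i$, the ratios $d_i/m_i$ decrease strictly. Set
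$$\gamma(A)=\lim_{i\to\infty}\frac{d_i}{m_i}.$$

Every tracial state of $A$ induces the same state $\rho$ on $\Kzero(A)$, given on $\Kzero(A_i)$ by rank divided by $m_i$. Diagonal maps preserve both the trivial classes and the classes of rank zero, so
\begin{equation}\label{K0}
\Kzero(A)\cong\rho(\Kzero(A))\oplus\ker\rho,\qquad \rho(\Kzero(A))=\bigcup_i\frac1{m_i}\Int,
\end{equation}
with the unit corresponding to $(1,0)$. The space $X$ is \emph{K-contractible} if $\Kzero(\Cont(X))=\Int$ and $\Kone(\Cont(X))=0$. In that case $X$ is connected, and its powers are K-contractible by the K\"unneth formula. Hence $\ker\rho=0$ and $\Kone(A)=0$.

\section{The radius of comparison}\label{sec-rc}

The number $\rc(A)$ is the infimum of those $s>0$ such that, for positive $a,b\in\Mat_\infty(A)$,
$$\mathrm d_\tau(a)+s<\mathrm d_\tau(b)\ \text{ for all }\tau\in\mathrm T(A)\quad\Longrightarrow\quad a\precsim b.$$
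Here $\mathrm d_\tau(a)=\lim_n\tau(a^{1/n})$ and $\precsim$ is Cuntz subequivalence. (Our algebras are nuclear, so quasitraces are traces \cite{Haag}.) A finite-dimensional space $X$ is \emph{solid} if a Euclidean ball of dimension $\dim X$ embeds in it.

\begin{thm}\label{rc}
If $X$ is connected, finite-dimensional, and solid, and $A$ is a Villadsen algebra with seed space $X^p$, then $\rc(A)=\frac12\gamma(A)\dim X$.
\end{thm}

\begin{proof}
Write $\gamma_i=d_i/m_i$ and $\gamma=\gamma(A)$. The inequality $\leq$ follows from $\dim Y_i\leq d_i\dim X$ and two general facts: $\rc(\Mat_m(\Cont(Y)))\leq\dim Y/(2m)$ (Theorem 4.6 of \cite{Toms-comp}), and $\rc(A)\leq\liminf_i\rc(A_i)$ (Propositions 3.2.3 and 3.2.4 of \cite{BRTTW}).

For the inequality $\geq$, we may assume $\gamma\dim X>0$, so that $d_i\to\infty$. Fix a large $i$ and put $r=\lfloor(d_i\dim X-1)/2\rfloor$. Since $S^2\times\Real$ embeds in $\Real^3$, induction shows that $(S^2)^r\times\Real$ embeds in $\Real^{2r+1}$. So $Y_i$ contains a copy of $S=(S^2)^r$. Extend the direct sum of the $r$ Hopf projections over $S$ to a positive element of $\Mat_{2r}(\Cont(Y_i))$, and add $\mathrm{dist}(\cdot,S)1_{2r}$. The resulting element $b$ has rank $r$ on $S$ and rank $2r$ elsewhere. Let $e$ be a constant projection over $Y_i$ of rank
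$$t=\lfloor 2r(1-\gamma/\gamma_i)\rfloor+1.$$

Suppose that $e\precsim b$ over $A$. Then $\norm{v^*\phi_{i,j}(b)v-\phi_{i,j}(e)}<1$ for some $j>i$ and some $v\in\Mat_\infty(A_j)$. Put $c=d_j/d_i$ and $L=m_j/m_i$. Over $S^c=(S^2)^{rc}\subseteq Y_j$, the range of $\phi_{i,j}(b)$ is a vector bundle $\xi$ of rank at most $rc+2r(L-c)$. It is the sum of a trivial bundle and the $rc$ Hopf line bundles, the latter with multiplicities $s_l\geq1$. Its total Chern class is therefore $\prod_{l=1}^{rc}(1+s_lx_l)$, where $x_l$ generates the second cohomology of the $l$th sphere. This is non-zero in degree $2rc$.

The matrix $\phi_{i,j}(b)v$ is pointwise injective on the range of $\phi_{i,j}(e)$, so it embeds a trivial bundle of rank $tL$ in $\xi$. A complement has the same Chern classes as $\xi$, and hence has rank at least $rc$. It follows that $tL\leq 2r(L-c)$, that is,
$$t\leq 2r(1-\gamma_j/\gamma_i)\leq2r(1-\gamma/\gamma_i).$$
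This contradicts the choice of $t$.

Thus $e\not\precsim b$, although $\mathrm d_\tau(b)-\mathrm d_\tau(e)\geq(r-t)/m_i$ for every $\tau$. So $\rc(A)\geq(r-t)/m_i$, and the right side tends to $\frac12\gamma\dim X$ as $i\to\infty$.
\end{proof}

\section{An exchange lemma}

For homomorphisms $\phi$ and $\psi$ with the same domain and codomain, write $\phi\sim_{\mathcal F,\eps}\psi$ if there is a unitary $u$ in the codomain with $\norm{u\phi(f)u^*-\psi(f)}<\eps$ for all $f\in\mathcal F$.

\begin{lem}\label{exchange}
Let $Y$ be connected, let $\mathcal F\subseteq\Mat_m(\Cont(Y))$ be finite, and let $\eps>0$. There is a finite list $\Theta$ of points of $Y$ such that
$$[\lambda,\Theta]\sim_{\mathcal F,\eps}[\mu,\Theta]$$
for every space $Z$ and all constant maps $\lambda,\mu\colon Z\to Y$. If $Y$ is K-contractible, then $\Theta$ can be chosen to work for all continuous maps $\lambda,\mu\colon Z\to Y$.
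\end{lem}

\begin{proof}
By passing to matrix coefficients, we may assume $m=1$.

Choose $\eta>0$ such that $\abs{f(x)-f(y)}<\eps$ whenever $f\in\mathcal F$ and $\mathrm{dist}(x,y)<\eta$. As $Y$ is connected, there is an $\eta$-dense list $\Theta=(y_1,\dots,y_N)$ whose consecutive terms are $\eta$-close. Let the points $\lambda$ and $\mu$ be $\eta$-close to $y_a$ and $y_b$ respectively, say with $a\leq b$. Then $(\lambda,y_a,\dots,y_b)$ and $(y_a,\dots,y_b,\mu)$ are $\eta$-close term by term. So a permutation matrix proves the first assertion.

Now let $Y$ be K-contractible. Put $R=\Cont(Y)$ and $H=\ell^2(R)$, and write $\mathcal K$ for the compact operators on the Hilbert $R$-module at hand. Fix $y_0\in Y$, and define $\iota,\kappa\colon R\to R$ by $\iota(f)=f$ and $\kappa(f)=f(y_0)1$.

\smallskip
\emph{Step 1. There are a unital representation $\pi$ of $R$ on $H$ and a unitary $U\in1+\mathcal K$ on $R\oplus H$ such that $\alpha=\iota\oplus\pi$ and $\beta=\kappa\oplus\pi$ satisfy $\norm{U\alpha(f)-\beta(f)U}<\eps$ for $f\in\mathcal F$.}

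By the UCT \cite{RS}, $\mathrm{KK}(R,R)=\mathrm{Hom}(\Int[1],\Int[1])$, so $[\iota]-[\kappa]=0$. Recall that a Kasparov module over separable algebras represents zero if and only if its sum with some degenerate module is operator homotopic to a degenerate module (\cite{Skan}; Theorem 18.5.3 of \cite{Bla}). Apply this to $(R\oplus R^{\mathrm{op}},\iota\oplus\kappa,\mathrm{flip})$, where $\mathrm{op}$ marks the odd part. After compressing by the image of $1$, all representations are unital. The added degenerate module then has the form $(E\oplus E^{\mathrm{op}},\pi\oplus\pi,\mathrm{flip})$. Adding another such module and using the stabilization theorem, we may take $E=H$.

The even-to-odd corners of the homotopy form a norm-continuous path of operators $T_t$ on $R\oplus H$. Modulo $\mathcal K$, each $T_t$ is a unitary intertwining $\alpha$ with $\beta$. Moreover $T_0=1$, and $T_1$ is a unitary with $T_1\alpha(f)=\beta(f)T_1$ for all $f$. Since $\alpha=\beta$ modulo $\mathcal K$, the path lies in the C*-algebra
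$$D=\{T:\ T\alpha(f)-\alpha(f)T\in\mathcal K\text{ for all }f\in R\}.$$
So $T_1$ is connected to $1$ in the unitary group of $D/\mathcal K$. Hence it agrees modulo $\mathcal K$ with a product $G=\exp(ih_1)\cdots\exp(ih_s)$, where the $h_l\in D$ are self-adjoint. Replace each $h_l$ by $(1-e)h_l(1-e)$, with $e$ far along a quasicentral approximate unit of $\mathcal K$. This does not change $G$ modulo $\mathcal K$, and it makes the compact commutators $[h_l,\alpha(f)]$, $f\in\mathcal F$, as small as we like. Then $\norm{[G,\alpha(f)]}<\eps$ for $f\in\mathcal F$, and $U=T_1G^*$ is as required.

\smallskip
\emph{Step 2. The representation $\pi$ can be replaced by finitely many point evaluations.}

Take a partition of unity $g_1,\dots,g_n$ on $Y$ and points $z_1,\dots,z_n$ such that $\abs{f-f(z_l)}\leq\eps$ on the support of $g_l$, for $f\in\mathcal F$. Define an isometry $V\colon H\to H^n$ and a representation $\theta$ on $H^n$ by
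$$V\zeta=(\pi(g_1^{1/2})\zeta,\dots,\pi(g_n^{1/2})\zeta),\qquad\theta(f)=f(z_1)1_H\oplus\cdots\oplus f(z_n)1_H.$$
If $f$ or $\bar f$ belongs to $\mathcal F$, then
\begin{equation}\label{dilate}
\norm{V\pi(f)-\theta(f)V}^2=\Big\Vert\pi\Big(\sum_l g_l\abs{f-f(z_l)}^2\Big)\Big\Vert\leq\eps^2.
\end{equation}
Put $W=1_R\oplus V$, $\alpha'=\iota\oplus\theta$, and $\beta'=\kappa\oplus\theta$, and consider the unitary $U'=1+W(U-1)W^*\in1+\mathcal K$. Since $\alpha'(f)-\beta'(f)=W(\alpha(f)-\beta(f))W^*$, we have
\begin{align*}
U'\alpha'(f)-\beta'(f)U'={}&W\big(U\alpha(f)-\beta(f)U\big)W^*+W(U-1)\big(W^*\alpha'(f)-\alpha(f)W^*\big)\\
&+\big(W\beta(f)-\beta'(f)W\big)(U-1)W^*.
\end{align*}
By Step 1 and \eqref{dilate}, this has norm less than $5\eps$ for $f\in\mathcal F$.

In the standard basis of $R\oplus H^n\cong\ell^2(R)$,
$$\alpha'(f)=\diag\{f,f(y_1),f(y_2),\dots\},\qquad\beta'(f)=\diag\{f(y_0),f(y_1),f(y_2),\dots\},$$
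where $y_1,y_2,\dots$ runs periodically through $z_1,\dots,z_n$. A unitary in $1+\mathcal K$ is a norm limit of unitaries $u\oplus1$ with $u\in\Mat_{N+1}(R)$. Hence, for $\Theta=(y_1,\dots,y_N)$ with $N$ large, some such $u$ implements $[\mathrm{id}_Y,\Theta]\sim_{\mathcal F,5\eps}[y_0,\Theta]$. For any continuous $\lambda,\mu\colon Z\to Y$, the unitary $(u\circ\mu)^*(u\circ\lambda)$ now implements $[\lambda,\Theta]\sim_{\mathcal F,10\eps}[\mu,\Theta]$. As $\eps$ was arbitrary, the proof is complete.
\end{proof}

\begin{rem}
For contractible seeds, such as cubes, no KK-theory is needed. Sample a contraction of $Y$ finely, obtaining maps $\mathrm{id}_Y=\lambda_0,\lambda_1,\dots,\lambda_s=y_0$. Then Step 1 holds with $R^s$ in place of $H$, with $\pi=[\lambda_1,\dots,\lambda_s]$, and with $U$ a cyclic permutation matrix.
\end{rem}

\section{A perturbation theorem}

\begin{thm}\label{perturb}
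Let $(A_i,\phi_i)$ and $(A_i,\psi_i)$ be diagonal systems with dense point evaluations, on the same algebras $A_i=\Mat_{m_i}(\Cont(Y_i))$, with each $Y_i$ connected. Suppose that $\psi_i$ is obtained from $\phi_i$ by replacing a proportion $\delta_i$ of its entries, where $\sum_i\delta_i<\infty$. Suppose also that either
\begin{enumerate}
\item[(a)] only constants are replaced, and they are replaced by constants, or
\item[(b)] every $Y_i$ is K-contractible.
\end{enumerate}
Then the two inductive limits are isomorphic.
\end{thm}

\begin{proof}
We claim that for every $i$, every finite $\mathcal F\subseteq A_i$, and every $\eps>0$, there is $j>i$ such that
\begin{equation}\label{claim}
\psi_{j,l}\,\phi_{i,j}\sim_{\mathcal F,\eps}\phi_{i,l}\qquad\text{for all }l>j.
\end{equation}

Let $\Theta$, of length $N$, be given by Lemma \ref{exchange} for $(\mathcal F,\eps/3)$. By density, we can move its points slightly so that it works for $(\mathcal F,\eps)$ and, for some $h>i$, each of its points is an entry of $\phi_{i,h}$. Put $t=m_h/m_i$, and choose $j>h$ with
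$$\sum_{n\geq j}\delta_n\leq\frac1{Nt+1}.$$

Let $l>j$. The maps $\psi_{j,l}\phi_{h,j}$ and $\phi_{h,l}$ have $L=m_l/m_h$ entries each. They agree except in the positions where a replaced entry occurs as a factor. The number $r$ of these positions is at most $L\sum_{n\geq j}\delta_n$, so $L-r\geq Nrt$.

Now compose both maps with $\phi_{i,h}$. The $r$ exceptional positions give $rt$ pairs of entries $(\lambda,\mu)$ to be exchanged, all of them constant in case (a). Each of the other $L-r$ positions contributes every point of $\Theta$, as an entry common to both maps. So any $N$ of these positions supply a copy of the list $\Theta$, and each of the $rt$ pairs can be given a copy of its own. Apply Lemma \ref{exchange} to each pair. The direct sum of the resulting unitaries, together with the identity on the unused entries, implements \eqref{claim}.

By symmetry, the claim also holds with $\phi$ and $\psi$ interchanged. Using the two versions alternately, we construct a diagram
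$$
\xymatrix{
A_{j_1}\ar[rr]^{\phi_{j_1,j_3}}\ar[dr]_{\sigma_1} & & A_{j_3}\ar[rr]^{\phi_{j_3,j_5}}\ar[dr]_{\sigma_3} & & A_{j_5}\ar[r] & \cdots\\
& A_{j_2}\ar[rr]_{\psi_{j_2,j_4}}\ar[ur]_{\sigma_2} & & A_{j_4}\ar[rr]\ar[ur]_{\sigma_4} & & \cdots
}
$$
in which $\sigma_\nu$ is a unitary conjugate of $\phi_{j_\nu,j_{\nu+1}}$ for odd $\nu$, and of $\psi_{j_\nu,j_{\nu+1}}$ for even $\nu$. Start with $j_1=1$. At step $\nu$, first choose a finite set $\mathcal F_\nu\subseteq A_{j_\nu}$. Next, take $j_{\nu+1}$ from the claim for $(\mathcal F_\nu,2^{-\nu})$. Finally, if $\nu>1$, the claim applied at step $\nu-1$, with $l=j_{\nu+1}$, lets us choose the conjugate $\sigma_\nu$ so that the triangle starting at $A_{j_{\nu-1}}$ commutes on $\mathcal F_{\nu-1}$ to within $2^{-(\nu-1)}$.

Each $\mathcal F_\nu$ is chosen after all the arrows into $A_{j_\nu}$. So it can be made to contain all images of the earlier finite sets, and of the first $\nu$ terms of fixed dense sequences in $A_{j_1},\dots,A_{j_\nu}$. The diagram is then an approximate intertwining, and the limits of its rows are isomorphic (Theorems 2.1 and 2.2 of \cite{Ell}).
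\end{proof}

\section{The isomorphism theorems}

In this section, the data defining $B$ are marked with primes.

\subsection{Interlacing two systems}

\begin{thm}\label{interlace}
Let $X$ be connected, and let $A$ and $B$ be Villadsen algebras with seed spaces $X^p$ and $X^q$ such that
$$\rho(\Kzero(A))=\rho(\Kzero(B))\quad\text{and}\quad\gamma(A)=\gamma(B)>0.$$
Then $A\cong B$ in each of the following cases:
\begin{enumerate}
\item[(a)] $p=q$, and $A$ and $B$ have the same numbers $c_i$ and $s_{i,l}$;
\item[(b)] $X$ is K-contractible.
\end{enumerate}
\end{thm}

\begin{proof}
In case (a), put $a_i=a_i'=n_1\cdots n_{i-1}$. In case (b), put $a_i=d_i$ and $a_i'=d_i'$. In both cases, $a_i/m_i$ and $a_i'/m_i'$ decrease strictly to a common non-zero limit. In case (b) this is the hypothesis. In case (a) it follows from \eqref{few}, because $d_i=d_i'$ gives $m_i/m_i'\to\gamma(B)/\gamma(A)=1$.

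Fix $i$. By \eqref{K0}, $m_i$ divides $m_j'$ for all large $j$. Moreover, as $j\to\infty$,
\begin{equation}\label{room}
a_j'\to\infty\qquad\text{and}\qquad\frac{m_j'}{m_i}-\frac{a_j'}{a_i}=\frac{m_j'}{a_i}\Big(\frac{a_i}{m_i}-\frac{a_j'}{m_j'}\Big)\to\infty.
\end{equation}
The same holds with $A$ and $B$ interchanged.

We choose indices $i_1<i_2<\cdots$ recursively. Let $C_\nu=\Mat_{\bar m_\nu}(\Cont(X^{\bar d_\nu}))$ and $\bar a_\nu$ stand for $A_{i_\nu}$ and $a_{i_\nu}$ when $\nu$ is odd, and for $B_{i_\nu}$ and $a'_{i_\nu}$ when $\nu$ is even. Put $l_\nu=\lfloor\bar a_{\nu+1}/\bar a_\nu\rfloor$, and give the powers of $X$ the maximum metric. By \eqref{room}, we can take $i_{\nu+1}$ so large that $\bar m_\nu$ divides $\bar m_{\nu+1}$, that $\bar a_{\nu+1}\geq2^\nu\bar a_\nu$, and that $X^{\bar d_\nu}$ has a $1/\nu$-dense list of $\bar m_{\nu+1}/\bar m_\nu-l_\nu$ points. Let $\chi_\nu\colon C_\nu\to C_{\nu+1}$ be the diagonal map whose entries are these points and the following $l_\nu$ coordinate projections:
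\begin{itemize}
\item in case (a), those of $\phi_{i_\nu,i_{\nu+1}}$, with their multiplicities (they are also those of $\phi'_{i_\nu,i_{\nu+1}}$);
\item in case (b), the projections of $X^{\bar d_{\nu+1}}$ onto $l_\nu$ disjoint blocks of $\bar d_\nu$ coordinates.
\end{itemize}
Let $C$ be the limit of $(C_\nu,\chi_\nu)$. This system has dense point evaluations, because coordinate projections carry $1/\nu$-dense sets onto $1/\nu$-dense sets. The proportion $w_\nu=l_\nu\bar m_\nu/\bar m_{\nu+1}$ of coordinate projections in $\chi_\nu$ satisfies
$$1\geq w_\nu\geq(1-2^{-\nu})\,\frac{\bar a_{\nu+1}/\bar m_{\nu+1}}{\bar a_\nu/\bar m_\nu}.$$
The product of the fractions on the right telescopes, and $\bar a_\nu/\bar m_\nu$ has a non-zero limit. So $\prod_\nu w_\nu>0$, and therefore
\begin{equation}\label{summable}
\sum_\nu(1-w_\nu w_{\nu+1})<\infty.
\end{equation}

Now keep only the odd terms. This presents $C$ as the limit of the maps
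$$\chi_{\nu+1}\chi_\nu\colon A_{i_\nu}\to A_{i_{\nu+2}},\qquad\nu=1,3,5,\dots,$$
which we compare with the maps $\phi_{i_\nu,i_{\nu+2}}$. In case (a), the two maps have the same coordinate projections, with the same multiplicities, and all their other entries are constant. In case (b), the $l_\nu l_{\nu+1}$ coordinate projections of $\chi_{\nu+1}\chi_\nu$ read off pairwise disjoint $\bar d_\nu$-tuples of distinct coordinates. Renumber the coordinates of $X^{\bar d_3}$, then those of $X^{\bar d_5}$, and so on, so that these become the projections onto the first $l_\nu l_{\nu+1}$ factors of
$$X^{\bar d_{\nu+2}}=X^{\bar d_\nu}\times\cdots\times X^{\bar d_\nu}.$$
This replaces the system for $C$ by an isomorphic one, still with dense point evaluations. Each of these projections occurs in $\phi_{i_\nu,i_{\nu+2}}$.

In both cases, then, $\chi_{\nu+1}\chi_\nu$ is obtained from $\phi_{i_\nu,i_{\nu+2}}$, up to order, by replacing a proportion $1-w_\nu w_{\nu+1}$ of the entries. By \eqref{summable} and the corresponding case of Theorem \ref{perturb}, $C\cong A$. The same argument, applied to the even terms of the original system $(C_\nu,\chi_\nu)$, gives $C\cong B$.
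\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems \ref{main-1} and \ref{main-2}]
The conditions are clearly necessary. Assume that they hold. In Theorem \ref{main-2}, the $\Kzero$-groups are subgroups of $\mathbb Q$ with unit $1$, so an isomorphism preserving the unit is the identity. Thus $\rho(\Kzero(A))=\rho(\Kzero(B))$ in both theorems.

If $\rc(A)=\rc(B)\neq0$, then $\gamma(A)=\gamma(B)>0$ by Theorem \ref{rc}, and $A\cong B$ by Theorem \ref{interlace}.

There remains the classical case $\rc(A)=\rc(B)=0$, in which $X$ need not be solid or finite-dimensional. Both algebras then have strict comparison (Proposition 3.2.4 of \cite{BRTTW}). Simple limits of diagonal systems have stable rank one (\cite{EHT}). Infinite-dimensional simple unital AH algebras with these two properties are $\mathcal Z$-stable (\cite{Thiel}), and hence are classified by their order-unit $\Kzero$-group, $\Kone$-group, trace simplex, and pairing (\cite{EGLN}). In our situation the pairing is given by $\rho$, and $\rc=0$ implies that the positive cone of $\Kzero$ is $\{0\}\cup\{x:\rho(x)>0\}$. By \eqref{K0}, it is enough to match $\ker\rho$, $\Kone$, and the trace simplex.

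In Theorem \ref{main-2}, the two groups vanish and the simplices are isomorphic by hypothesis. In Theorem \ref{main-1}, the two groups are the same for $A$ and $B$, since constant entries induce zero on $\Kone$ and on classes of rank zero. Finally, $\mathrm{Aff}(\mathrm T(A))$ is the inductive limit of the order-unit Banach spaces $\Cont_\Real(Y_i)$, the $i$th map sending $f$ to the average of $f\circ\lambda$ over the entries $\lambda$ of $\phi_i$. This map is within $2k_i/(n_i+k_i)$, in operator norm, of the average over the coordinate projections alone. The same is true for $B$, with $k_i'$ in place of $k_i$. By \eqref{few}, the distances between the connecting maps for $A$ and for $B$ are summable. So the identity maps form an approximate intertwining, and $\mathrm T(A)\cong\mathrm T(B)$.
\end{proof}

\end{document}
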